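\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{url,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Tor}{\opname{Tor}}
\newcommand{\Perf}{\opname{Perf}}
\newcommand{\Spec}{\opname{Spec}}
\newcommand{\tr}{\opname{tr}}
\newcommand{\fl}{\opname{fl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\co}{\mathcal{O}}
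\newcommand{\ct}{\mathcal{T}}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\numberwithin{equation}{section}

\begin{document}

\title[Dg singularity categories of Gorenstein curves and surfaces]{Classifying dg singularity categories of Gorenstein curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Gorenstein isolated singularity of Krull dimension at most two which is not a hypersurface is determined up to isomorphism by its dg singularity category. This holds over every perfect field, in every embedding dimension and without a grading. In characteristic zero it also holds for reduced non-isolated singularities.

Over $\C$, this extends the classification of Hua \& Keller and Kalck from hypersurfaces to all Gorenstein isolated singularities of dimension at most two. Over general fields the bound on the dimension is sharp, as cones over Severi--Brauer surfaces show.
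\end{abstract}

\maketitle

\section{Introduction}
\noindent
The singularity category $D^{sg}(R)=D^b(R)/\Perf(R)$ of a Noetherian ring goes back to Buchweitz \cite{Buchweitz}. For a Gorenstein local ring it is the stable category of maximal Cohen--Macaulay modules, and for a hypersurface it is described by matrix factorizations \cite{Eisenbud}. We write $D^{sg}_{dg}(R)$ for its canonical dg enhancement, and refer to \cite{Booth} for a recent survey.

By Kn{\"o}rrer's periodicity \cite{Knoerrer}, adding two squares of new variables to the equation of a hypersurface does not change this category. Hua \& Keller \cite{HuaKeller} recovered an isolated complex hypersurface singularity from $D^{sg}_{dg}$ and its dimension. Building on this, Kalck obtained the following classification \cite[Theorem 1.4]{Kalck}.

\begin{thm}[Kalck 2021]\label{T:Kalck}
Let $R$ be a complete local isolated hypersurface singularity over $\C$ and let $S$ be a commutative complete local Noetherian $\C$-algebra. Then $D^{sg}_{dg}(R)$ and $D^{sg}_{dg}(S)$ are $\C$-linearly quasi-equivalent if and only if, up to exchanging $R$ and $S$, there are $f$ and $m\geq 0$ with
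\begin{align}\label{E:Knoerrer}
R\cong \frac{\C\llbracket z_0,\ldots,z_d\rrbracket}{(f)} \qquad\text{and}\qquad S\cong \frac{\C\llbracket z_0,\ldots,z_{d+2m}\rrbracket}{(f+z_{d+1}^2+\cdots+z_{d+2m}^2)}.
\end{align}
\end{thm}

\noindent
For the remaining Gorenstein isolated singularities, the category determines the Krull dimension \cite[Corollary 1.6]{Kalck}. This leaves the case of equal dimensions.

\begin{question}\label{Q:Main}
Is a Gorenstein isolated singularity which is not a hypersurface determined by its dg singularity category?
\end{question}

\noindent
We answer this question in dimension at most two. Regular rings count as hypersurfaces, and Artinian rings count as isolated singularities.

\begin{thm}\label{T:MAIN}
Let $k$ be a perfect field and let $R$ and $S$ be complete local Gorenstein $k$-algebras with residue field $k$. Assume that both have isolated singularities, or that $\operatorname{char}k=0$ and both are reduced. Assume that $R$ is not a hypersurface and that $\dim R\leq 2$.

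Then the following statements are equivalent.
\begin{itemize}
\item[(a)] The dg categories $D^{sg}_{dg}(R)$ and $D^{sg}_{dg}(S)$ are $k$-linearly quasi-equivalent.
\item[(b)] The $k$-algebras $R$ and $S$ are isomorphic.
\end{itemize}
\end{thm}

\noindent
Over $\C$ no assumption on $S$ is needed, and Theorem \ref{T:Kalck} extends as follows.

\begin{cor}\label{C:MAIN}
Let $R=\C\llbracket x_1,\ldots,x_n\rrbracket/I$ be a non-regular Gorenstein isolated singularity which is a hypersurface or has dimension at most two. Let $S$ be any commutative complete local Noetherian $\C$-algebra. Then $D^{sg}_{dg}(R)$ and $D^{sg}_{dg}(S)$ are $\C$-linearly quasi-equivalent if and only if $R\cong S$ or, up to exchanging $R$ and $S$, they are related as in \eqref{E:Knoerrer}.
\end{cor}

\noindent
This covers all reduced Gorenstein curve singularities and all normal Gorenstein surface singularities, for example simple elliptic and cusp singularities of any degree. In dimension three, Theorem \ref{T:MAIN} fails.

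\begin{prop}\label{P:Sharp}
Let $k$ be a field of characteristic zero which has a central division algebra of degree three, e.g.~$k=\mathbb{Q}$. Then there are non-isomorphic complete local Gorenstein $k$-algebras with residue field $k$ and isolated singularities, both of dimension $3$ and embedding dimension $10$, whose dg singularity categories are $k$-linearly quasi-equivalent.
\end{prop}

\begin{rem}
These rings become isomorphic over $\bar k$. We do not settle Question \ref{Q:Main} for residue field $\C$ in dimension at least three. Our proof also needs the dg enhancement, so it does not apply to mere triangle equivalences.
\end{rem}

\begin{rem}
Beyond hypersurfaces, the general reconstruction results in the literature recover invariants of the ring. Puthenpurakal \cite{Puthenpurakal} recovers the dimension and the codimension of a complete intersection. Matsui \cite{Matsui} recovers the singular locus as a topological space for certain rings, and Liu \& Zeng \cite{LiuZeng} recover its dimension. For simple hypersurface singularities in positive characteristic, see \cite{Takashima}. Without the Gorenstein condition there are equivalences between rings of dimensions $0$, $2$ and $3$, see \cite{K21}.
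\end{rem}

\noindent
Theorem \ref{T:Kalck} rests on the Tyurina algebra and the Mather--Yau theorem \cite{MY}. We use neither, and construct the isomorphism directly in three steps.
\begin{itemize}
\item[(1)] A quasi-equivalence gives a complex $M$ of finite free $R\hot S$-modules, an analogue of a Fourier--Mukai kernel.
\item[(2)] Up to homotopy, $R$ and $S$ act on $M$ by the same endomorphisms. For surfaces this comes from Auslander--Reiten duality and the determinant of a family of vector bundles on the punctured spectrum.
\item[(3)] For generators $y_i$ of the maximal ideal of $S$, we find $b_i\in R$ such that the elements $b_i-y_i$ admit a system of higher homotopies on $M$, in the sense of Shamash and Eisenbud \cite{Shamash,Eisenbud}. This forces $y_i\mapsto b_i$ to be a ring homomorphism.
\end{itemize}

\section{The residue field in the singularity category}

\noindent
In Sections 2--4, $(R,\fm)$ and $(S,\fn)$ satisfy the assumptions of Theorem \ref{T:MAIN}. We fix a presentation
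\[
R=P/(f_1,\ldots,f_r),\qquad P=k\llbracket x_1,\ldots,x_n\rrbracket,
\]
with $n$ and $r$ minimal, and put $d=\dim R$. Thus $r\geq n-d\geq 2$. Gradings are cohomological and commutators are graded. Set
\[
U=\Ext^*_R(k,k)\qquad\text{and}\qquad H=\bigoplus_i\Hom_{D^{sg}(R)}(k,k[i]).
\]
We use the following known results.

\begin{thm}\label{T:Known}
\begin{itemize}
\item[(a)] \cite{Martsinkovsky,AV} The algebra map $U\to H$ is injective.
\item[(b)] \cite[Theorem 10.2.1]{Avramov} $U$ is the enveloping algebra of a positively graded Lie algebra $\pi$ with $\dim\pi^1=n$ and $\dim\pi^2=r$. The elements of $\pi$ are represented by $R$-linear chain derivations of the acyclic closure $C$, which is a free resolution of $k$ and a commutative dg $R$-algebra.
\item[(c)] \cite{Auslander,Buchweitz} Let $Y$ be a maximal Cohen--Macaulay module over a complete local Gorenstein $k$-algebra of dimension $e$ with residue field $k$. Assume that $Y$ is locally free on the punctured spectrum. Then its graded stable endomorphism algebra is finite dimensional in each degree. It carries a linear form $\tr$, supported in degree $e-1$, such that $(u,v)\mapsto\tr(uv)$ is a perfect pairing.
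\end{itemize}
\end{thm}

\noindent
Part (c) applies to $H$, with $e=d$. Define
\[
T=\{u\in H\mid uH^j=0\text{ for all }j\gg0\}.
\]
Clearly, $T$ is a graded two-sided ideal, and every homogeneous derivation of $H$ preserves it. If $U$ has depth at least two, the next statement is contained in work of Avramov \& Veliche \cite{AV}, see also \cite{Ferraro}. We need it without that assumption. The duality argument for (b) goes back to Benson \& Carlson \cite{BC}.

\begin{prop}\label{P:Torsion}
\begin{itemize}
\item[(a)] We have $H=U\oplus T$ and $\dim T^i=\dim U^{d-1-i}$. In particular, $1\notin T$, $H^{<0}\subseteq T$ and $T^{\geq d}=0$.
\item[(b)] We have $H^{<0}\cdot T=0=T\cdot H^{<0}$.
\end{itemize}
\end{prop}
\begin{proof}
By Theorem \ref{T:Known} (b) and the Poincar\'e--Birkhoff--Witt theorem, $U^2$ contains a non-zero-divisor of $U$, and $\dim U^{2j}\geq j+1$. The first fact gives $T\cap U=0$.

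We claim that $1\notin U^{>0}H$. Otherwise $k$ is a direct summand of a finite sum of objects $k[-j]$ with $j>0$ in the Krull--Schmidt category $D^{sg}(R)$. Then each of the finitely many indecomposable summands of $k$ is a negative shift of one of them. So all of them are periodic, and $\dim H^j$ is bounded. This contradicts $\dim U^{2j}\geq j+1$.

By the claim and duality, there is a non-zero $\omega\in H^{d-1}$ which is orthogonal to $U^{>0}H$. It satisfies $\omega U^{>0}=0$, and hence $\omega\notin U$.

Let $\cf=\End_R(C)$, and let $\cf_b\cong C\otimes_R\Hom_R(C,R)$ be the dg ideal of maps with finitely many non-zero components. Then $H=H^*(\cf/\cf_b)$, see \cite[Section 1]{AV}. The dg algebra $C\otimes_RC$ acts on $\cf$ and $\cf_b$ by
\[
(p\otimes q)\cdot\phi=(-1)^{|q||\phi|}\,p\circ\phi\circ q.
\]
Since $R$ is Gorenstein, there is a quasi-isomorphism $C[-d]\to\Hom_R(C,R)$ of dg $C$-modules. Therefore $H/U\cong H^*(\cf_b)[1]$ is free of rank one over $H^*(C\otimes_RC)=\Tor^R_*(k,k)$, with generator in degree $d-1$. So $T'=\Tor^R_*(k,k)\cdot\omega$ satisfies $H=U+T'$.

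For a chain derivation $\xi$ of $C$ and a homogeneous $\theta\in C\otimes_RC$, the Leibniz rule gives
\[
(\theta\cdot\phi)\circ\xi=\theta\cdot(\phi\circ\xi)\pm\big((1\otimes\xi)\theta\big)\cdot\phi .
\]
As $\omega\pi=0$ and $\pi$ generates $U$, it follows that $T'U\subseteq T'$. Now $T'$ vanishes in degrees $\geq d$, and $H^j=U^j$ for $j\geq d$. Hence $T'\subseteq T$, and (a) follows.

For (b), let $u\in H^{<0}$, $v\in T$ and $w\in H$ be homogeneous of total degree $d-1$. Then $vw$ and $wv$ lie in $T^{\geq d}=0$. Thus $\tr(uvw)=0=\tr(wvu)$ for all such $w$, and $uv=0=vu$.
\end{proof}

The following consequence is known, cf.~\cite{Kalck,Puthenpurakal}.

\begin{cor}\label{C:Dim}
If there is a $k$-linear triangle equivalence $D^{sg}(R)\cong D^{sg}(S)$, then $S$ is not a hypersurface and $\dim S=d$.
\end{cor}
\begin{proof}
By Proposition \ref{P:Torsion}, $1$ is not a product of two homogeneous elements of non-zero degree in $H$. So $k\not\cong k[2]$, and $S$ is not a hypersurface. The image of $k$ in $D^{sg}(S)$ has a finite dimensional endomorphism ring, so it is locally free on the punctured spectrum. Theorem \ref{T:Known} (c) gives a second form $\tr'$ on $H$, in degree $\dim S-1$. Write $\tr'=\tr(u\cdot-)$ and $\tr=\tr'(u'\cdot-)$. Then $uu'=1$, and $u$ has degree $d-\dim S$.
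\end{proof}

\section{Consequences of quasi-equivalences between dg singularity categories}

\noindent
In this section we assume statement (a) of Theorem \ref{T:MAIN}. By Corollary \ref{C:Dim}, our assumptions are symmetric in $R$ and $S$.

For a finitely generated $R$-module $N$ and a $k$-vector space $V$, put $N\hot V=\varprojlim (N/\fm^jN)\otimes_k V$. Let $A=R\hot S$, a complete local Noetherian ring. We use the following standard \emph{minimal decomposition}, over $R$ and over other complete local $k$-algebras with residue field $k$. A complex whose terms have the form $R\hot V$ is the direct sum of a contractible complex and a complex of the same form whose differential vanishes modulo $\fm$. Indeed, a lift of a complement of the cycles modulo $\fm$ generates a contractible, degreewise split subcomplex.

Let $\ct_R$ be the dg category of acyclic complexes of finite free $R$-modules. It is quasi-equivalent to $D^{sg}_{dg}(R)$, see e.g.~\cite[Section 1]{HI}. Let $\fl R$ be the category of $R$-modules of finite length.

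\begin{prop}\label{P:Kernel}
There is a complex $M$ of finite free $A$-modules such that $N\mapsto N\otimes_RM$ defines a functor $D^b(\fl R)\to H^0(\ct_S)$. This functor is isomorphic to the canonical functor $D^b(\fl R)\to D^{sg}(R)$ followed by a $k$-linear triangle equivalence. The same holds for $M$ with $R$ and $S$ exchanged.
\end{prop}
\begin{proof}
By cofibrant replacement \cite{Tabuada}, there are quasi-equivalences $F\colon\ca\to\ct_R$ and $G\colon\ca\to\ct_S$ from one small dg category $\ca$. Write $F^*=\Hom_R(F(-),R)$ and form the two-sided bar construction over $k$
\[
M_0=\mathsf{Bar}(F^*,\ca,G).
\]
This is a complex of free $R\otimes_kS$-modules. For a bounded complex $N$ in $\fl R$, we have $N\otimes_RM_0=\mathsf{Bar}(\Hom_R(F(-),N),\ca,G)$. The dg module $\Hom_R(F(-),N)$ is quasi-isomorphic to $\ca(-,a)$, where $F(a)$ is homotopy equivalent to a complete resolution of $N$.

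Bar resolutions are semi-free. So $\mathsf{Bar}(-,\ca,G)$ takes quasi-isomorphisms to homotopy equivalences of complexes of $S$-modules, and it takes $\ca(-,a)$ to $G(a)$ up to homotopy. Thus $N\mapsto N\otimes_RM_0$ is the canonical functor followed by $H^0(G)H^0(F)^{-1}$.

In particular, $k\otimes_RM_0\otimes_Sk$ has finite dimensional cohomology in each degree. Complete $M_0$ degreewise at $(\fm,\fn)$ and let $M$ be the minimal summand of the result. Its terms are finite free over $A$. The complex $N\otimes_RM$ is homotopy equivalent to the $\fn$-adic completion of $N\otimes_RM_0$. Hence it is homotopy equivalent to $G(a)$, whose terms are already complete.

Finally, dualizing is an anti-equivalence of $\ct_R$ and of $\ct_S$. Replacing $(\ca,F,G)$ by $(\ca^{op},G^*,F^*)$ exchanges $R$ and $S$ and does not change $M_0$.
\end{proof}

Let $\mu$ be the differential of $M$. Consider the dg $A$-algebra
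\[
\ce=\End_A(M)\qquad\text{with differential}\qquad D=[\mu,-].
\]
A bar denotes reduction modulo $\fm$. We have $\bar\ce=\End_S(k\otimes_RM)$, so Proposition \ref{P:Kernel} identifies $H^*(\bar\ce)$ with the graded algebra $H$. A choice of bases of the terms of $M$ identifies $\ce$ with $R\hot\bar\ce$ as a graded $R$-module. We fix a minimal decomposition of complexes of $R$-modules
\begin{align}\label{E:Minimal}
\ce=Z\oplus(\text{contractible}),\qquad Z^i\cong R\otimes_kH^i .
\end{align}
Lift the matrices of $\mu$ to matrices $\tilde\mu$ over $P\hot S$ and write $\tilde\mu^2=\sum_lf_l\tilde\beta_l$. Let $\Xi_i\in\ce^1$ and $\beta_l\in\ce^2$ be the images of $\del\tilde\mu/\del x_i$ and $\tilde\beta_l$. These are the components of the Atiyah class and Eisenbud's operators \cite{Eisenbud}. Differentiating gives
\begin{align}\label{E:Atiyah}
D\Xi_i=\sum_l\frac{\del f_l}{\del x_i}\,\beta_l .
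\end{align}
So $\bar\Xi_i$ is a cycle, and we denote its class by $\xi_i\in H^1$. The $\bar\beta_l$ are cycles too, because $\sum_lf_l[\tilde\mu,\tilde\beta_l]=0$ and the $f_l$ are minimal generators.

\begin{lem}\label{L:Independent}
The classes $\xi_1,\ldots,\xi_n\in H^1$ are linearly independent. So are the classes of $\bar\beta_1,\ldots,\bar\beta_r$ in $H^2$.
\end{lem}
\begin{proof}
By Theorem \ref{T:Known} (a), the functor $-\otimes_RM$ does not kill a Yoneda extension in $\fl R$ whose class in $U$ is non-zero. For $0\neq\lambda\in k^n$, make $k[\epsilon]/(\epsilon^2)$ an $R$-module by $x_i\mapsto\lambda_i\epsilon$. This non-split extension of $k$ by $k$ is sent to $\pm\sum\lambda_i\xi_i$, which proves the first claim.

For $0\neq\lambda\in k^r$, let $(R',\fm')$ be the quotient of $P$ which is an extension of $R$ by $k\epsilon$ and in which $f_l=\lambda_l\epsilon$. For $j\gg0$ there is an exact sequence of $R$-modules
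\begin{align}\label{E:Yoneda}
0\to k\epsilon\to\fm'/\fm'^j\to R/\fm^j\to k\to0 .
\end{align}
Its class in $U^2=\Ext^1_R(\fm,k)$ is that of $\fm'\to\fm$. It is non-zero since $\epsilon\in\fm'^2$. The module $R'/\fm'^j$ shows that \eqref{E:Yoneda} becomes zero in $D^b(\fl R')$.

Suppose that $\sum\lambda_l\bar\beta_l=[\bar\mu,\psi]$. Then $\tilde\mu-\epsilon\psi$ lifts $M$ to a complex of free $R'\hot S$-modules. So $-\otimes_RM$ factors through $D^b(\fl R')$ and kills \eqref{E:Yoneda}, a contradiction.
\end{proof}

If $d\geq1$, then $R$ is reduced. The next lemma is the classical argument with the Noether different.

\begin{lem}\label{L:Different}
If $d\geq1$, then some non-zero-divisor $c\in R$ is a boundary in $\ce$.
\end{lem}
\begin{proof}
Choose a power series subring $P_0\subseteq R$ over $k$, over which $R$ is finite and generically \'etale. In positive characteristic it exists by the Cohen--Gabber theorem \cite{KS}. Since $R$ is Cohen--Macaulay, it is free over $P_0$. The acyclic complex $M\otimes_Sk$ is contractible over the regular ring $P_0$. By the minimal decomposition, $M$ has a $P_0\hot S$-linear contraction $\kappa$.

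Clear denominators in the generic separability idempotent. This gives $\sum r_i\otimes r_i'\in R\otimes_{P_0}R$, on which the two actions of $R$ agree, with $0\neq c=\sum r_ir_i'\in P_0$. Then $\sum r_i\kappa r_i'$ is $A$-linear and has differential $c$.
\end{proof}

\begin{defn}
Let $d\geq1$. An \emph{arc} is the map $\gamma\colon R\to B$ to the normalization of $R/\mathfrak p$, where $\mathfrak p$ is a prime with $\dim R/\mathfrak p=1$ and $c\notin\mathfrak p$.
\end{defn}

\noindent
Here $B=k'\llbracket s\rrbracket$ for a finite extension $k'$ of the perfect field $k$. Since $R$ is reduced, every non-zero element of $R$ has non-zero image under some arc. Since $R/\mathfrak p$ and $B$ have the same field of fractions, the derivatives $\gamma(x_i)'$ with respect to $s$ are not all zero.

\begin{lem}\label{L:Arc}
For every arc, the map $H^0(\ce\otimes_RB)\to H^0\otimes_kk'$ is not surjective.
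\end{lem}
\begin{proof}
The terms of $\ce\otimes_RB$ are torsion-free over $B$. If the map is surjective, then $s$ acts injectively on $H^1(\ce\otimes_RB)$. This module is killed by $\gamma(c)\neq0$, so it vanishes.

On the other hand, $\sum\gamma(x_i)'\,\Xi_i$ is a cycle by \eqref{E:Atiyah}. Divide it by the largest power of $s$ that divides all $\gamma(x_i)'$. The result is a cycle whose class modulo $s$ is non-zero by Lemma \ref{L:Independent}. This is a contradiction.
\end{proof}

For surfaces we need a trace on $\ce$. Let $\Omega=\bigoplus_iR\,\dd x_i\big/\sum_lR\,\dd f_l$ be the module of continuous K\"ahler differentials of $R$.

\begin{lem}\label{L:Trace}
Let $d=2$. There is an $R$-linear map $t\colon\ce^1\to R$ with $tD=0$ and the following properties.
\begin{itemize}
\item[(a)] The pairings $H^i\times H^{1-i}\to k$, $(u,v)\mapsto\bar t(uv)$, are perfect.
\item[(b)] For every $y\in S$ we have $\sum_it(y\,\Xi_i)\,\dd x_i=0$ in $\Omega$.
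\end{itemize}
\end{lem}
\begin{proof}
Let $W=\Spec S\setminus\{\fn\}$. Then $E=H^1(W,\co)=H^2_{\fn}(S)$ is the injective hull of $k$. Fix a linear form $\lambda\colon E\to k$ which is non-zero on the socle.

Put $R_j=R/\fm^j$, and let $Y_j$ be the cokernel of $R_j\otimes_RM^{-1}\to R_j\otimes_RM^0$. Both $R_j\otimes_RM$ and $k\otimes_RM$ are acyclic, so $Y_j$ is flat over $R_j$. The maximal Cohen--Macaulay $S$-module $Y=Y_1$ is locally free on $W$, because $H^0$ is finite dimensional. Hence $Y_j$ is a vector bundle on $W\times\Spec R_j$. For a finitely generated $R_j$-module $N$, restriction to $W$ and the trace give
\begin{align}\label{E:Trace}
H^1(\ce\otimes_RN)\to\Ext^1_{R_j\otimes S}(Y_j,N\otimes_RY_j)\to H^1\big(W,N\otimes_R\mathcal{E}nd\,Y_j\big)\to N\otimes_kE .
\end{align}
This map is $A$-linear, natural in $N$ and independent of $j$. Compose it with $1\otimes\lambda$.

The $1$-cycles of $Z\otimes_RN$ form the module $\Hom_R(C',N)$, where $C'$ is the cokernel of $(Z^2)^*\to(Z^1)^*$. By Yoneda's lemma and completeness, our natural map is evaluation at an element of $C'$. Lift it to $t\in(Z^1)^*$ and extend by zero, using \eqref{E:Minimal}. Then $tD$ vanishes modulo every $\fm^j$, so $tD=0$.

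Part (a) is the usual construction of Auslander--Reiten duality, cf.~\cite[Chapter 3]{Yoshino}. We recall it. Let $Y'$ be a syzygy or cosyzygy of $Y$, with free cover $F\to Y'$. Since $Y$ has depth two,
\[
\Ext^1_S(Y',Y)=\ker\big(H^1(W,\mathcal{H}om(Y',Y))\to H^1(W,\mathcal{H}om(F,Y))\big).
\]
By local duality, composition and trace identify the map on the right with the Matlis dual of $\Hom_S(Y,F)\to\Hom_S(Y,Y')$. The cokernel of the latter is $\underline{\Hom}_S(Y,Y')$. This proves (a).

For (b), cover $W$ by two affine open sets $W_1$ and $W_2$, with intersection $W_{12}$. Choose a $k$-linear complement $V\cong E$ of the image of $\co(W_1)\oplus\co(W_2)$ in $\co(W_{12})$. The line bundles $\det Y_j\otimes(\det Y)^{-1}$ form a formal deformation of $\co_W$. It is trivial on $W_1$ and $W_2$, so it is given by a transition function $g\in1+\fm\hot\co(W_{12})$. Changing the trivializations order by order, we can assume that
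\[
g=1+v\qquad\text{with } v\in\fm\hot V .
\]
Let $\Psi$ be the endomorphism of $R\hot V$ which multiplies by $g^{-1}$ and projects back to $R\hot V$. It is the identity modulo $\fm$, and hence invertible.

Let $\theta\colon R\to N$ be a $k$-linear derivation, with $N$ of finite length. For $j\gg 0$, the cycle $\sum_i\Xi_i\otimes\theta(x_i)$ represents the Kodaira--Spencer class of $Y_j$ along $\theta$, up to sign. The trace of this class is the Kodaira--Spencer class of the determinant, cf.~\cite{BF}. In terms of transition matrices $\Gamma$, this is the identity $\tr(\Gamma^{-1}\theta\Gamma)=(\det\Gamma)^{-1}\theta(\det\Gamma)$. So \eqref{E:Trace} sends the cycle to the class of $\pm g^{-1}\theta(g)$. Taking $N=\Omega/\fm^m\Omega$ for all $m$, we obtain
\begin{align}\label{E:Det}
\sum_it(y\,\Xi_i)\,\dd x_i=\pm\big(1\otimes\lambda(y\cdot-)\big)\Psi(\dd v)\qquad\text{in }\Omega .
\end{align}
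By Lemma \ref{L:Different}, $c$ kills $H^1(\ce\otimes_RN)$, so it kills the left hand side of \eqref{E:Det}. The forms $\lambda(y\cdot-)$ with $y\in S$ separate the elements of $E$. Therefore $c\,\Psi(\dd v)=0$, and so $c\,\dd v=0$.

Thus each coordinate $v_\alpha\in\fm$ of $v$, with respect to a basis of $V$, satisfies $c\,\dd v_\alpha=0$. In characteristic zero, this gives $\gamma(v_\alpha)=0$ for all arcs, so $v_\alpha=0$. In characteristic $p$, the ring $R$ is a normal domain and $\Omega=\Omega_{R/R^p}$. Then $v_\alpha$ is a $p$th power in the field of fractions, and hence in $R$. In both cases $\dd v=0$, and (b) follows from \eqref{E:Det}.
\end{proof}

\begin{prop}\label{P:Images}
The rings $R$ and $S$ have the same image in $H^0(\ce)$.
\end{prop}
\begin{proof}
By symmetry, it suffices to show that every $y\in S$ is homologous to an element of $R$. Every cycle $z_1\in Z^0$ which is homologous to $1$ is part of a basis of $Z^0$, since $1\neq0$ in $H$. By Proposition \ref{P:Torsion}, the rank of $Z^0$ is $1$, $2$ and $n+1$ for $d=0$, $1$ and $2$ respectively. This settles the case $d=0$.

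Let $d=1$ and write $Z^0=Rz_1\oplus Rw$. By Lemma \ref{L:Arc}, the image of $Dw$ in $Z^1\otimes_RB$ is non-zero for every arc. So if $\rho z_1+\rho'w$ is a cycle, then $\rho'$ vanishes on all arcs, and $\rho'=0$. Thus $R\to H^0(\ce)$ is surjective.

Let $d=2$ and define
\[
\nu\colon\ce^0\to\bigoplus_iR\,\dd x_i,\qquad\nu(z)=\sum_it(z\,\Xi_i)\,\dd x_i .
\]
For $w\in\ce^{-1}$ we have $tD(w\,\Xi_i)=0$. With \eqref{E:Atiyah}, this yields
\begin{align}\label{E:nu}
\nu(Dw)=\sum_lt(w\beta_l)\,\dd f_l .
\end{align}
By Lemmas \ref{L:Independent} and \ref{L:Trace} (a) and Nakayama's lemma, the restriction of $\nu$ to $Z^0$ is surjective. So its kernel $K$ is a free summand of $Z^0$ of rank one. For the same reasons, the map $Z^{-1}\to R^r$, $w\mapsto(t(w\beta_l))_l$, is surjective. Hence \eqref{E:nu} gives
\[
\nu(DZ^{-1})=\nu(D\ce^{-1})=\sum_lR\,\dd f_l .
\]
By Lemma \ref{L:Trace} (b), this submodule contains $\nu(y)$ for every $y\in S$. Replace $y$ by a homologous cycle in $Z^0$ and subtract a suitable element of $DZ^{-1}$. We find that $y$ is homologous to a cycle $z_y\in K$. The cycle $z_1$ is part of a basis of $Z^0$, so it generates $K$. Thus $z_y\in Rz_1$.
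\end{proof}

\begin{cor}\label{C:Homotopies}
\begin{itemize}
\item[(a)] The kernel of $R\to H^0(\ce)$ is contained in $\fm^2$.
\item[(b)] There are generators $y_1,\ldots,y_n$ of $\fn$ and elements $h_i\in\ce^{-1}$ with $Dh_i=x_i-y_i$.
\item[(c)] The maps $[\bar h_i,-]$ induce derivations $\del_i$ of $H$ of degree $-1$, and $\del_i(\xi_j)=\delta_{ij}$.
\end{itemize}
\end{cor}
\begin{proof}
Suppose that $Dh=x-y$, where $y\in S$ and $x\equiv\sum\lambda_jx_j$ modulo $\fm^2$. Then $D\bar h=-y$ is central, so $[\bar h,-]$ induces a derivation of $H$. Comparing coefficients of $x_j$ in $[\mu,h]=x-y$ modulo $\fm^2$ shows that this derivation sends $\xi_j$ to $\lambda_j$. Hence (c) follows from (b).

If $y=0$, then $\bar h$ is a cycle with class in $H^{-1}\subseteq T$. So the scalars $\lambda_j$ lie in the proper ideal $T$ and vanish. This proves (a). By symmetry, the kernel of $S\to H^0(\ce)$ is contained in $\fn^2$. Now (b) follows from Proposition \ref{P:Images}.
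\end{proof}

\section{Proof of Theorem \ref{T:MAIN} and Corollary \ref{C:MAIN}}

\noindent
We keep the notation of Section 3. Let $a_1,\ldots,a_n$ be central variables of degree $2$. The \emph{order} of a monomial is its total degree in these variables. Consider the operator $\delta=\sum a_i\del_i$ on $T[a_1,\ldots,a_n]$.

\begin{lem}\label{L:Koszul}
\begin{itemize}
\item[(a)] We have $\delta^2=0$, and this complex is exact in every positive order. The kernel of $\delta$ in order zero is concentrated in degrees $\leq d-1-n\leq-3$.
\item[(b)] If $d=2$ and $0\neq v\in T^1$, then $\del_1v,\ldots,\del_nv$ is a basis of $T^0$.
\end{itemize}
\end{lem}
\begin{proof}
The operator $\delta^2$ is the commutator with the cycle $(\sum a_i\bar h_i)^2$, whose coefficients have degree $-2$. So it vanishes by Proposition \ref{P:Torsion} (b). Thus the $\del_i$ anticommute and square to zero on $T$. Left multiplication by $\xi_j$ satisfies $\del_i\xi_j+\xi_j\del_i=\delta_{ij}$.

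It follows that $T=\ker\del_1\oplus\xi_1\ker\del_1$, that $\xi_1$ is injective on $\ker\del_1$, and that $\del_j$ and $\xi_j$ preserve $\ker\del_1$ for $j>1$. Put $T_\circ=\bigcap_i\ker\del_i$. By induction, the ordered monomials in the $\xi_j$ give an isomorphism
\[
\textstyle\bigwedge(\xi_1,\ldots,\xi_n)\otimes_kT_\circ\xrightarrow{\ \sim\ }T ,
\]
under which $\del_i$ is the $i$th contraction. So our complex is the Koszul resolution of $k$ over $k[a_1,\ldots,a_n]$, tensored with $T_\circ$. The bound on $T_\circ$ follows from $T^{\geq d}=0$.

If $d=2$, then $T^1=\xi_1\cdots\xi_nT_\circ^{1-n}$ is one-dimensional, and the $\del_iv$ are linearly independent. Since $\dim T^0=n$, they form a basis.
\end{proof}

Let $L$ be the dg $A$-algebra of power series in the $a_i$ with coefficients in $\ce$, that is,
\[
L^i=\prod_{\alpha\in\mathbb{N}^n}\ce^{i-2|\alpha|}a^\alpha .
\]
Let $L_+$ be the ideal of series without constant term. As graded $R$-modules, $L=R\hot\bar L$. For $b=(b_1,\ldots,b_n)$ with $b_i\in\fm$ and for $h\in L^1_+$, put
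\[
\Theta(b,h)=Dh+h^2-\sum_ia_i(b_i-y_i)\in L^2_+\qquad\text{and}\qquad D_h=D+[h,-].
\]
Direct computation gives $D_h^2=[\Theta(b,h),-]$ and
\begin{align}
D_h\Theta(b,h)&=0,\label{E:Bianchi}\\
\Theta(b+b',h+\eta)&=\Theta(b,h)+D_h\eta+\eta^2-\sum_ia_ib_i' .\label{E:Variation}
\end{align}

\begin{prop}\label{P:MC}
There are $b$ and $h$ with $\Theta(b,h)=0$ and $H^{-1}(\bar L,D_{\bar h})=0$.
\end{prop}
\begin{proof}
\emph{Step 1: a solution modulo $\fm$.} Start with $\bar h=\sum a_i\bar h_i$, for which $\bar\Theta$ has only terms of order $\geq2$. We will change the linear part of $\bar h$ only by cycles of degree $-1$. By Proposition \ref{P:Torsion} (b), this does not change the induced operator $\delta$ on $T[a_1,\ldots,a_n]$.

Suppose that $\bar\Theta$ starts in order $p\geq2$, with leading part $\bar\Theta_p$. Its coefficients have negative degree. By \eqref{E:Bianchi}, $\bar\Theta_p$ is a $D$-cycle whose class in $T[a_1,\ldots,a_n]$ is killed by $\delta$. By Lemma \ref{L:Koszul}, this class is $-\delta[\eta]$ for a $D$-cycle $\eta\in\bar L^1$ of order $p-1$. The coefficients of $\eta$ have negative degree, so $\eta^2$ is a $D$-boundary by Proposition \ref{P:Torsion} (b). Its order is $2p-2\geq p$.

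By \eqref{E:Variation}, after adding $\eta$ to $\bar h$, the series $\bar\Theta$ still has no terms of order less than $p$, and its part of order $p$ is a $D$-boundary. We remove that part by adding a term of order $p$ to $\bar h$. Each coefficient of $\bar h$ is changed finitely often, so in the limit $\bar\Theta=0$.

\emph{Step 2: cocycles of $D_{\bar h}$.} We first show:
\begin{itemize}
\item[$(*)$] Let $u\in\bar L$ be a homogeneous cocycle which starts in order $p\geq1$ and whose coefficients have negative degree. Then $u=D_{\bar h}w$ for some $w$ with no terms of order less than $p-1$.
\end{itemize}
Indeed, the class of the leading part of $u$ is killed by $\delta$, so it lies in the image of $\delta$. Hence we can remove the leading part by subtracting $D_{\bar h}$ of a sum of terms of orders $p-1$ and $p$. Iterating proves $(*)$.

Let $u$ be a cocycle of degree $-1$. The class of its constant term lies in $T^{-1}\cap\ker\delta$, which is zero by Lemma \ref{L:Koszul}. So we can remove the constant term and apply $(*)$. This gives $H^{-1}(\bar L,D_{\bar h})=0$.

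Now let $u\in\bar L^2_+$ be a cocycle. We have $H^0=k\oplus T^0$, and the $a_i$ are cocycles. By Lemma \ref{L:Koszul}, the class of the linear part of $u$ has the form
\begin{align}\label{E:Linear}
\sum_ia_i(\lambda_i+\del_iv),\qquad\lambda_i\in k,\quad v\in T^1 .
\end{align}
If $v=0$, then $(*)$ shows that $u$ lies in the subspace $\sum_ika_i+D_{\bar h}\bar L^1_+$. Choose a complement $Q$ of this subspace in $\bar L^2_+$. Then every non-zero cocycle in $Q$ has $v\neq0$.

\emph{Step 3: lifting to $R$.} Start with $b=0$ and any lift $h$ of $\bar h$. Suppose that the image of $\Theta(b,h)$ in $R\hot(\bar L^2_+/Q)$ vanishes modulo $\fm^j$, where $j\geq1$. By \eqref{E:Variation} and the choice of $Q$, we can change $b$ and $h$ by terms with coefficients in $\fm^j$ so that it vanishes modulo $\fm^{j+1}$. In the limit we obtain $b$ and $h$ with
\[
\Theta:=\Theta(b,h)\in\fm\hot Q .
\]
Assume for a contradiction that $\Theta\neq0$.

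Let $d\leq1$. Then $T^1=0$, so $Q$ contains no non-zero cocycle. But by \eqref{E:Bianchi}, the initial form of $\Theta$ in $\fm^j/\fm^{j+1}\otimes_kQ$ is a non-zero cocycle.

Let $d=2$. Choose an arc $R\to B=k'\llbracket s\rrbracket$ on which some coordinate of $\Theta$ does not vanish. The image of $\Theta$ in $L\otimes_RB$ is $s^j\Theta'$, where $\Theta'$ reduces modulo $s$ to a non-zero element of $Q\otimes_kk'$. By \eqref{E:Bianchi}, we have $D_h\Theta'=0$. As $\Theta'$ has no constant term in the variables $a_i$, its coefficient at each $a_i$ is a cycle in $\ce^0\otimes_RB$. By \eqref{E:Linear}, these cycles reduce to classes $\lambda_i+\del_iv$, with $\lambda_i\in k'$ and $0\neq v\in T^1\otimes_kk'$. Together with $1$ they span $H^0\otimes_kk'$, by Lemma \ref{L:Koszul} (b). This contradicts Lemma \ref{L:Arc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:MAIN}]
Only (a) $\Rightarrow$ (b) needs a proof. Take $b$ and $h$ as in Proposition \ref{P:MC}. Then $(L,D_h)$ is a dg $A$-algebra. Let $J$ be the kernel of the ring homomorphism $A\to H^0(L,D_h)$. Differentiating the equation $\Theta(b,h)=0$ with respect to $a_i$ gives
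\[
D_h\Big(\frac{\del h}{\del a_i}\Big)=b_i-y_i ,\qquad\text{so}\qquad b_i-y_i\in J .
\]

We claim that $J\cap R=0$. From $H^{-1}(\bar L)=0$ we get $H^{-1}(L/\fm^jL)=0$ for all $j$, by induction. So the map
\[
\fm^j/\fm^{j+1}\otimes_kH^0(\bar L)\to H^0(L/\fm^{j+1}L)
\]
is injective. Moreover, $1\neq0$ in $H^0(\bar L)$, as one sees by taking constant terms. Hence no element of $\fm^j\setminus\fm^{j+1}$ lies in $J$. This proves the claim.

Let $g$ be a power series over $k$ with $g(y_1,\ldots,y_n)=0$ in $S$. Then $g(b)=g(b)-g(y)$ lies in the ideal of $A$ generated by the $b_i-y_i$. So $g(b)\in J\cap R=0$. Since the $y_i$ generate $\fn$, we obtain a homomorphism of $k$-algebras
\[
\varphi\colon S\to R,\qquad y_i\mapsto b_i .
\]
The linear part of the equation $\Theta(b,h)=0$ says that $b_i-y_i$ is a boundary in $\ce$. So $b_i-x_i$ is a boundary too, and $b_i\equiv x_i$ modulo $\fm^2$ by Corollary \ref{C:Homotopies} (a). Thus $\varphi$ is surjective.

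By symmetry, there is also a surjection $R\to S$. A surjective endomorphism of a Noetherian ring is bijective, so $\varphi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:MAIN}]
If $R$ is a hypersurface, this is Theorem \ref{T:Kalck}. Otherwise, suppose that the dg categories are quasi-equivalent. By \cite[Corollary 2.5 (a)]{Kalck}, the induced triangle equivalence forces $S$ to be a Gorenstein isolated singularity with residue field $\C$. So Theorem \ref{T:MAIN} gives $R\cong S$. The converse is clear.
\end{proof}

\section{Proof of Proposition \ref{P:Sharp}}

\noindent
Our examples are twisted forms of the quotient singularity $\frac13(1,1,1)$. Its singularity category is the cluster category of the Kronecker quiver with three arrows \cite{KR,KMV}. The equivalence below is a form of the reflection functor of this quiver. We use the following known results.

\begin{thm}\label{T:Graded}
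Let $\Gamma$ be a graded Gorenstein $k$-algebra of dimension $3$ with $\Gamma_0=k$, generated in degree one, with an isolated singularity and Gorenstein parameter $1$. Let $X=\opname{Proj}\Gamma$.
\begin{itemize}
\item[(a)] \cite{Orlov} The graded singularity category of $\Gamma$ is equivalent to each of the subcategories ${}^\perp\co_X$ and $\co_X^\perp$ of $D^b(X)$.
\item[(b)] \cite{HI}, \cite[Proposition 1.5]{KMV} Suppose that this category has a tilting object with endomorphism algebra $\Lambda$. Then the dg singularity category of the completion $\widehat\Gamma$ is Morita equivalent to the dg $2$-cluster category of $\Lambda$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Proposition \ref{P:Sharp}]
Let $\Delta$ be a central division $k$-algebra of degree three and let $X$ be its Severi--Brauer surface. The variety $X'$ of lines in $X$ is the Severi--Brauer surface of $\Delta^{op}$. Let $\Gamma$ and $\Gamma'$ be the anticanonical rings of $X$ and $X'$. Over $\bar k$, both become the third Veronese subring of a polynomial ring in three variables. So they satisfy the assumptions of Theorem \ref{T:Graded} and have embedding dimension $10$. Put $R=\widehat\Gamma$ and $S=\widehat{\Gamma'}$.

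An isomorphism $R\cong S$ would induce an isomorphism of associated graded rings. This would give $X\cong X'$ and hence $\Delta\cong\Delta^{op}$. That is impossible, since the Brauer class of $\Delta$ has order three.

Let $I\subset X\times X'$ be the incidence divisor, and let $\Phi\colon D^b(X)\to D^b(X')$ be the integral functor with kernel $\co_I(-I)$. Over $\bar k$, this kernel is the cokernel of $\co(-2,-2)\to\co(-1,-1)$. Using the Euler sequence, we get
\[
\Phi(\co(1))=\co(-1),\qquad\Phi(\co(2))=\opname{coker}\big(\co(-2)\to H^0(X_{\bar k},\co(1))\otimes\co(-1)\big)=T_{X'}(-2).
\]
The map which $\Phi$ induces on $\Hom(\co(1),\co(2))=H^0(X_{\bar k},\co(1))$ is bijective. The pair $(\co(1),\co(2))$ is strong exceptional and generates ${}^\perp\co$. The pair $(\co(-1),T_{X'}(-2))$ is strong exceptional and generates $\co^\perp$.

There is a vector bundle $\mathcal V$ on $X$ with $\mathcal V_{\bar k}\cong\co(1)^{\oplus3}$. Put $\mathcal G=\mathcal V\oplus\mathcal V^{\otimes2}$. Then $\mathcal G$ is a tilting object of ${}^\perp\co_X$, the object $\Phi(\mathcal G)$ is a tilting object of $\co_{X'}^\perp$, and $\Phi$ identifies their endomorphism algebras. Indeed, all three statements can be checked over $\bar k$. By Theorem \ref{T:Graded}, $D^{sg}_{dg}(R)$ and $D^{sg}_{dg}(S)$ are Morita equivalent over $k$. Both are pretriangulated, and they are idempotent complete because $R$ and $S$ are complete and Gorenstein. Hence they are quasi-equivalent.
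\end{proof}

\end{document}
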